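\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\un}{^{\mathrm{u}}}
\newcommand{\gc}{^{\mathrm{g}}}
\newcommand{\crp}{\mathsf{CRP}_{\!A}}
\newcommand{\art}{\mathrm{ar}}
\newcommand{\arn}[1]{\mathrm{ar}_{\mathrm{n}}^{#1}}
\newcommand{\pser}[1]{[\![#1]\!]}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Borger's conductor and the values of inseparable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borger extended the Artin conductor to complete discrete valuation
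rings with imperfect residue field by passing to the generic point of a
moduli space of residual perfections.  This note gives a short proof
of his theorem, including the construction of the moduli space.  The
universal residual perfection is written down by generators and
relations, in the same way in equal and mixed characteristic.  What
one needs to know about ramification then follows from a single lemma
on polynomials with inseparable reduction.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a complete discrete valuation ring~$A$ with uniformizer~$\pi$
and residue field~$k$ of characteristic~$p>0$.  The classical theory of
the Artin conductor~\cite[VI]{Serre:LF} applies to a Galois
representation over~$A$ only when the extension it cuts out is
residually separable.  Borger~\cite{Borger:Moduli} removed this
restriction.  He showed that among the complete flat $A$-algebras that
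are perfect modulo~$\pi$, there is a universal one,~$A\un$.  Its
completed local ring at~$(\pi)$ is a discrete valuation ring~$A\gc$ with
perfect residue field, and he defined~$\art(\rho)$ to be the classical
conductor of the pullback of~$\rho$ to~$A\gc$.  His main result is as
follows.

\begin{thm*}[Borger]
On Galois representations over~$A$, the function~$\art$
\begin{enumerate}
\item takes non-negative integer values;
\item is additive in direct sums;
\item is the classical Artin conductor on representations that become
  trivial over a residually separable extension;
\item vanishes exactly on the unramified representations;
\item equals the codimension of the inertia invariants exactly on the
  tame representations.
\end{enumerate}
\end{thm*}

I give here a simpler proof of this theorem, in the stronger
form~\cite[3.2]{Borger:Moduli} that allows any coefficient field of
characteristic other than~$p$ and extends~(3) to monogenic extensions
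(\ref{thm-main}).  The two results on which it rests are also proved in
full: the representability of the moduli problem (\ref{thm-moduli}), and
the surjectivity of the maps of Galois and inertia groups induced
by~$A\to A\gc$ (\ref{thm-surj}).  Only textbook results are quoted.

There are two steps.  In the first section, I construct~$A\un$ directly.
For each element~$t$ of a lifted $p$-basis, one adjoins to~$A$ the terms
of an expansion
\[
t=x_{t,0}+x_{t,1}\pi+x_{t,2}\pi^2+\cdots,
\]
together with their $p$-power roots, and completes.  The result is
visibly flat over~$A$, its residue ring can be read off, and its
universal property is the uniqueness of Teichm\"uller expansions.

The second step is a lemma (\ref{lemma-key}).  Let~$f\in A[X]$ be monic,
with irreducible and inseparable reduction, and let~$z$ be a root of~$f$
modulo~$\pi$ in an unramified extension of~$A\gc$.  Then the residue
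of~$f(z)/\pi$ is transcendental over~$k$.  For example,
when~$A=\mathbf{F}_p(t)\pser{\pi}$, the image of~$t$ in~$A\gc$
is~$\bar t+u_1\pi+u_2\pi^2+\cdots$ with the~$u_j$ indeterminates, and
for~$f=X^p-\pi X-t$ we find
\[
f(\bar t^{1/p})/\pi\equiv-(u_1+\bar t^{1/p}) \pmod{\pi}.
\]
The lemma is used twice.  Since the residue is not algebraic,~$z$ is not
algebraic over~$A$, and this gives all the surjectivity statements at
once.  Since the residue is not zero,~$f(z)$ is a uniformizer, and this
takes care of monogenic extensions.

For comparison, the explicit construction in~\cite[1.10--1.14]{Borger:Moduli}
starts from a ring of power series or Witt vectors and must then
map~$A$ into it.  This takes formal smoothness and, in mixed
characteristic, a Cohen subring and a separate flatness argument.
Surjectivity on inertia is then reached through the compatibility
of~$A\gc$ with \'etale base change, a reduction to monogenic extensions
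by the theory of $p$-groups, and a specialization from~$A\un$ to an
auxiliary extension supplied by~\cite{Borger:Monogenic}; see
\cite[2.1--2.3, 2.8, 2.9]{Borger:Moduli}.  None of these steps is needed
below.  The idea of computing modulo~$\pi^2$ is nevertheless Borger's:
the proof of~\cite[2.6]{Borger:Moduli} is essentially the case of our
lemma in which~$f=X^p-a$ and~$z\in A\gc$.  So is the idea of translating
the generator of a monogenic extension to get a uniformizer.

The closest precedent for the first step is due to
Saito~\cite[\S1.1]{Saito}.  He obtains an extension with perfect residue
field by adjoining indeterminates~$w_t$ and the $p$-power roots of~$w_t$
and~$t-w_t\pi$.  The observation here is that this construction, carried
to all orders, gives the universal object.  Saito also proves that his
``tangentially dominant'' extensions preserve the wild Abbes--Saito
ramification groups, and surjectivity on inertia can be deduced from
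this (see Inoue~\cite[\S3]{Inoue}).  That is a deeper theorem, whose
proof uses cotangent complexes and the geometric definition of those
groups.  The derivation in~\ref{lemma-key} is an elementary relative of
his operator~$\tilde d$.

Lai De Oliveira~\cite{Lai} constructs~$A\un$ without a $p$-basis when~$A$
is an algebra over Lazard's universal $\pi$-ring, as it is in equal
characteristic, by developing new Witt vector and jet functors.  The use
of the expansion of~$p$ to describe ramified rings with perfect residue
ring, which enters in~\ref{thm-moduli}(2), goes back to
Lazard~\cite{Lazard}; see the account in~\cite[\S1]{Lai}.  The comparison
of~$\art$ with Kato's conductor is the subject of a separate paper of
Borger's~\cite{Borger:Kato} and is not considered here.

\section*{Conventions}

We keep the notation~$A,\pi,k,p$ and write~$K$ for the fraction field
of~$A$.  Rings are commutative, and a bar denotes reduction modulo~$\pi$.
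An extension of discrete valuation rings~$B/A$ is \emph{unramified} if
its ramification index~$e_{B/A}$ is one and its residue extension is
separable.  It is \emph{monogenic} if~$B=A[x]$ for some~$x$.

Complete rings are understood to be separated.  If~$\pi$ is a
non-zero-divisor in a ring~$P$, then it remains one in the $\pi$-adic
completion of~$P$, which is $\pi$-adically complete and has the same
reduction as~$P$.

Fix a set~$T\subset A$ lifting a $p$-basis of~$k$.  Thus the monomials in
the elements~$\bar t$, for~$t\in T$, with exponents less than~$p$ form a
basis of~$k$ over~$k^p$.  We use two standard
consequences~\cite[Ch.~0, \S21]{EGA}.  First, the ring obtained from~$k$
by formally adjoining a compatible system of $p$-power roots of
each~$\bar t$ is the perfect closure of~$k$.  Second, the partial
derivatives~$\partial_t=\partial/\partial\bar t$ have common
kernel~$k^p$, and every derivation~$\delta$ from~$k$ to a $k$-vector
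space is given by the finite
sum~$\delta(a)=\sum_t\partial_t(a)\,\delta(\bar t)$.

\section{The universal residual perfection}

This section constructs~$A\un$ and~$A\gc$.  It makes no use of the
completeness of~$A$.

\subsection{}\label{sbsc-coeffs}
Following Borger, write~$\crp$ for the category of $\pi$-adically
complete $A$-algebras~$B$ such that~$\pi$ is a non-zero-divisor in~$B$
and~$\bar B$ is perfect.  In such a ring, each~$b\in\bar B$ has exactly
one lift~$[b]$ that is a $p^n$-th power for all~$n$, and~$b\mapsto[b]$ is
multiplicative~\cite[II \S4 Prop.~8]{Serre:LF}.  The compatible systems
of $p$-power roots in~$B$ are therefore precisely the
sequences~$([b^{1/p^n}])_{n\geq0}$ with~$b\in\bar B$.  Every element
of~$B$ is uniquely of the form~$\sum_{j\geq0}[b_j]\pi^j$, and we
call~$b_j$ its \emph{$j$-th coefficient}.  Morphisms commute
with~$[\,\cdot\,]$ and so preserve coefficients.

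\begin{thm}\label{thm-moduli}
Let~$R$ be the perfection of the polynomial
ring~$k[u_{t,j}\mid t\in T,\ j\geq1]$.
\begin{enumerate}
\item There is an initial object~$A\un$ in~$\crp$.  Its reduction is~$R$,
  with~$u_{t,j}$ the $j$-th coefficient of~$t$.
\item Reduction modulo~$\pi$ is an equivalence from~$\crp$ to the
  category of perfect $R$-algebras.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of \textup{(1)}]
Let~$P$ be the $\pi$-adic completion
of~$A[x_{t,j}^{p^{-\infty}}\mid t\in T,\ j\geq1]$, put
\[
Q=P[x_{t,0}^{p^{-\infty}}\mid t\in T]\Big/
\Bigl(x_{t,0}+\sum_{j\geq1}x_{t,j}\pi^j-t \Bigm| t\in T\Bigr),
\]
and let~$A\un$ be the $\pi$-adic completion of~$Q$.  The relations
set each~$x_{t,0}$ equal to an element of~$P$.  Hence~$Q$ is free
over~$P$ on the monomials in the~$x_{t,0}$ with exponents
in~$\mathbf{Z}[1/p]\cap[0,1)$, and~$\pi$ is a non-zero-divisor in~$P$,
in~$Q$, and in~$A\un$.  Modulo~$\pi$, the relations
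read~$x_{t,0}=\bar t$.  So the reduction of~$A\un$ is~$R$,
with~$u_{t,j}=\bar x_{t,j}$, and~$A\un$ lies in~$\crp$.

An $A$-algebra map from~$A\un$ to an object~$B$ of~$\crp$ is a choice of
elements~$x_{t,j}\in B$, for~$t\in T$ and~$j\geq0$, each with a
compatible system of $p$-power roots, such
that~$t=\sum_{j\geq0}x_{t,j}\pi^j$.  By~\ref{sbsc-coeffs}, there is
exactly one such choice, namely the one given by the coefficients of~$t$.
\end{proof}

\subsection{}\label{sbsc-generic}
Since~$R$ is a domain,~$\pi A\un$ is a prime ideal.  The \emph{generic
residual perfection}~$A\gc$ is the $\pi$-adic completion of the
localization of~$A\un$ at this prime.  Like~$A\un$, it does not depend
on~$T$ or~$\pi$.  It is an object of~$\crp$ whose reduction is the
fraction field~$k\gc$ of~$R$, which is how Borger defines it.  Each of its
non-zero elements is a unit times a power of~$\pi$, and so it is a
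complete discrete valuation ring with uniformizer~$\pi$.  Note that~$k$
is separably closed in~$k\gc$, because~$k\gc$ is purely inseparable over
a purely transcendental extension of~$k$.

The later sections depend only on what has been proved so far.  We
include part~(2) because it is what makes the spectrum of~$R$ a moduli
space.

\begin{proof}[Proof of \textup{\ref{thm-moduli}(2)}]
Write~$p=\sum_{j\geq1}[c_j]\pi^j$ in~$A\un$.  (In equal characteristic,
all~$c_j$ are zero.)  For a perfect $R$-algebra~$S$ with ring of Witt
vectors~$W(S)$, let~$\Phi(S)$ be the $X$-adic completion of
\[
W(S)\pser{X}/(\xi),\qquad \xi=p-\sum_{j\geq1}[c_j]X^j.
\]
If~$Xg=\xi h$ in~$W(S)\pser{X}$, then~$ph(0)=0$, so~$X$ divides~$h$
and~$\xi$ divides~$g$.  Thus~$X$ is a non-zero-divisor in~$\Phi(S)$, and
clearly~$\Phi(S)/(X)=S$.

For~$B$ in~$\crp$, there is a unique ring map~$W(\bar B)\to B$ lifting
the identity of~$\bar B$ \cite[II \S5 Prop.~10]{Serre:LF}.  Its extension
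by~$X\mapsto\pi$ kills~$\xi$, since~$A\un\to B$ preserves coefficients.
We get a ring map~$\varepsilon_B:\Phi(\bar B)\to B$, natural in~$B$.  It
sends~$\sum[b_j]X^j$ to~$\sum[b_j]\pi^j$ and is therefore bijective.

Now make~$\Phi(S)$ an $A$-algebra by means
of~$A\to A\un\cong\Phi(R)\to\Phi(S)$.  Then~$\pi$ maps to~$X$,
so~$\Phi(S)$ is an object of~$\crp$ whose reduction is the
$R$-algebra~$S$.  Naturality with respect to~$A\un\to B$ shows
that~$\varepsilon_B$ is $A$-linear.  Hence~$\Phi$ is a quasi-inverse to
reduction.
\end{proof}

\section{Base change}

\subsection{}\label{sbsc-notation}
Let~$K\gc$ be the fraction field of~$A\gc$.  All algebraic extensions
of~$K$ and~$K\gc$ will be taken inside a fixed algebraic closure
of~$K\gc$, with its valuation~$v$ normalized by~$v(\pi)=1$.  Let~$F$ be
the maximal unramified extension of~$K\gc$ and~$C$ its valuation ring.
Then~$C$ is a henselian discrete valuation ring with uniformizer~$\pi$,
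and~$\bar C$ is an algebraic closure of~$k\gc$.

Recall that, whatever the residue field, the inertia group is the
subgroup of the absolute Galois group fixing the maximal unramified
extension, and the wild inertia group is its unique Sylow
pro-$p$-subgroup~\cite[II \S9]{Neukirch}.

\begin{thm}\label{thm-surj}
Every finite extension of~$K$ inside~$F$ is unramified, and the only one
inside~$K\gc$ is~$K$.  Consequently, restriction maps the absolute Galois
group, the inertia group, and the wild inertia group of~$K\gc$ onto those
of~$K$.
\end{thm}

Both this theorem and~\ref{prop-monogenic} come from the next lemma.

\begin{lemma}\label{lemma-key}
Let~$f\in A[X]$ be monic, with~$\bar f$ irreducible and inseparable
over~$k$.  If~$y,z\in C$ satisfy~$f(z)=\pi y$, then~$\bar y$ is
transcendental over~$k$.
\end{lemma}

\begin{proof}
Let~$\kappa$ be the algebraic closure of~$k$ in~$\bar C$, and let~$D$ be
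its inverse image in~$C$.  Since~$\alpha=\bar z$ is a root of~$\bar f$, we
have~$z\in D$.  We must show that~$f(z)$ is not zero in~$E=D/\pi D$.

Because~$D$ contains~$A$, there is a ring map~$\iota:k\to E$; in
particular,~$E$ has characteristic~$p$.  Because~$D$ contains~$\pi C$, the
kernel~$N=\pi C/\pi D$ of~$E\to\kappa$ has square zero.  So~$E\to\kappa$
has a section~$s$ that is a ring map: let~$s(a)$ be the $p$-th power of
any lift of~$a^{1/p}$.  The difference~$\delta=\iota-s|_k$ is then a
derivation~$k\to N$.

Division by~$\pi$ identifies~$N$ with the $\kappa$-vector
space~$\bar C/\kappa$.  For~$t\in T$, the element~$\delta(\bar t)$ is the
class of~$t-[\bar t^{1/p}]^p=t-[\bar t]$, and so it corresponds
to~$u_{t,1}$.  The~$u_{t,1}$ are algebraically independent over~$k$, hence
over~$\kappa$.  Therefore the~$\delta(\bar t)$ are linearly independent
over~$\kappa$.

Write~$\bar f=\sum_{i\leq n}a_iX^i$ with~$a_n=1$, and write the image
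of~$z$ in~$E$ as~$s(\alpha)+\nu$ with~$\nu\in N$.
Since~$\bar f(\alpha)=0$ and~$\bar f'=0$, the image of~$f(z)$ is
\begin{align*}
\sum_i\bigl(s(a_i)+\delta(a_i)\bigr)\bigl(s(\alpha)+\nu\bigr)^i
 &=s\bigl(\bar f(\alpha)\bigr)+\bar f'(\alpha)\nu
   +\sum_{i<n}\alpha^i\delta(a_i)\\
 &=\sum_{t\in T}\Bigl(\sum_{i<n}\partial_t(a_i)\alpha^i\Bigr)\delta(\bar t).
\end{align*}
Suppose this is zero.  Then each inner sum is zero, and
since~$\alpha$ has degree~$n$ over~$k$, so is each~$\partial_t(a_i)$.
Thus~$\bar f$ lies in~$k^p[X^p]$ and is a $p$-th power, contrary to its
irreducibility.
\end{proof}

\begin{proof}[Proof of \textup{\ref{thm-surj}}]
Let~$L\subset F$ be finite over~$K$.  Its valuation ring~$B=L\cap C$ has
uniformizer~$\pi$, and so~$[L:K]=[\bar B:k]$, as~$A$ is
complete~\cite[II \S2]{Serre:LF}.  Given~$z\in B$, let~$f\in A[X]$ be a
monic lift of the minimal polynomial of~$\bar z$.  Then~$f(z)/\pi$ lies
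in~$B$, so its residue is algebraic over~$k$.
By~\ref{lemma-key},~$\bar f$ is separable.  Hence~$L/K$ is unramified.  If
moreover~$L\subset K\gc$, then~$\bar B=k$ by~\ref{sbsc-generic}, and
so~$L=K$.

If a closed subgroup of the absolute Galois group of~$K\gc$ has fixed
field~$M$, then its image under restriction is closed and has fixed
field~$M\cap K^{\mathrm{sep}}$.  For~$M=K\gc$, this intersection is~$K$.
For~$M=F$, it is unramified over~$K$, and it contains every unramified
extension of~$K$ by Hensel's lemma.  This proves the assertions about
Galois groups and inertia groups.  The last assertion follows because a
surjection of profinite groups carries Sylow subgroups onto Sylow
subgroups.
\end{proof}

\begin{prop}\label{prop-monogenic}
Let~$L/K$ be a finite extension whose valuation ring is of the
form~$B=A[x]$.  Then~$C[x]$ is the valuation ring of~$LF$.
\end{prop}

\begin{proof}
The domain~$C[x]$ has fraction field~$LF$ and is finite over the
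henselian ring~$C$.  It is therefore noetherian and local, and we need
only show that its maximal ideal~$\n$ is principal.  As~$\bar C$ is
algebraically closed, there is a~$z\in C$ with~$x-z\in\n$, and
then~$\n=(\pi,x-z)$.

If~$e_{B/A}>1$, then~$\pi\in\m_B^2\subset\n^2$, where~$\m_B$ is the
maximal ideal of~$B$.  So~$\n=(x-z)$ by Nakayama's lemma.

If~$e_{B/A}=1$, let~$f\in A[X]$ be the minimal polynomial of~$x$.
Then~$k[X]/(\bar f)=B/\pi B$ is a field, so~$\bar f$ is irreducible.
If~$\bar f$ is separable, then~$x\in C$ by Hensel's lemma, and~$\n=(\pi)$.
If not, consider~$f(z)=f(z)-f(x)$.  It lies in~$(x-z)$, hence
in~$\n\cap C=\pi C$, and~$f(z)/\pi$ is a unit by~\ref{lemma-key}.
Thus~$\pi\in(x-z)$, and again~$\n=(x-z)$.
\end{proof}

\begin{rmk}
The coefficients~$u_{t,j}$ with~$j\geq2$ make~$A\gc$ canonical, but they
play no other part in this section.  The same proofs apply to any object
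of~$\crp$ whose reduction is a field in which~$k$ is separably closed,
provided that~$1$ and the first coefficients of the elements of~$T$ are
linearly independent over the algebraic closure of~$k$.
\end{rmk}

\section{Conductors}

\subsection{}\label{sbsc-naive}
Let~$V$ be a finite-dimensional vector space over a field of
characteristic different from~$p$.  A \emph{Galois representation
over~$A$} is a homomorphism~$\rho:G\to\Aut(V)$, where~$G=\Gal(L/K)$ for a
finite Galois extension~$L/K$.  Let~$B$ be the valuation ring of~$L$, and
let~$G_i$ be the subgroup of~$G$ acting trivially on~$B/\m_B^{i+1}$.  One
calls~$\rho$ \emph{unramified} if it is trivial on the inertia
group~$G_0$, and \emph{tame} if it is trivial on the Sylow $p$-subgroup
of~$G_0$.  Its \emph{naive conductor} is
\[
\arn{B}(\rho)=\frac{1}{e_{B/A}}\sum_{i\geq0}|G_i|\codim V^{G_i}.
\]
It will help to write this without the ramification index.  Put
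\[
i_B(\sigma)=\min_{b\in B}v(\sigma b-b)
\quad\text{and}\quad
G(r)=\{\sigma\in G\mid i_B(\sigma)>r\}.
\]
Then~$G(r)=G_i$ whenever~$i\leq e_{B/A}\,r<i+1$, and so
\begin{equation}\label{eq-integral}
\arn{B}(\rho)=\int_0^\infty|G(r)|\codim V^{G(r)}\,dr.
\end{equation}

When~$B/A$ is residually separable, the following facts are classical.
\begin{enumerate}
\item[(a)] $B/A$ is monogenic~\cite[III \S6 Prop.~12]{Serre:LF}.
\item[(b)] $G_0$ has order~$e_{B/A}$, and~$G_1$ is its Sylow
  $p$-subgroup~\cite[IV \S\S1--2]{Serre:LF}.
\item[(c)] $\arn{B}(\rho)$, which is then the classical Artin conductor,
  is an integer.  It does not change when~$L$ is replaced by a larger
  residually separable Galois extension.  See~\cite[VI \S2]{Serre:LF}
  and, for coefficients of positive characteristic,
  \cite[19.2, 19.3]{Serre:Rep}.
\end{enumerate}

\subsection{}\label{sbsc-def}
Let~$B'$ be the valuation ring of~$LK\gc$.  By~\ref{thm-surj}, restriction
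identifies $\Gal(LK\gc/K\gc)$ with~$G$, and so we may regard~$\rho$ as a
Galois representation over~$A\gc$.  Borger's conductor is
\[
\art(\rho)=\arn{B'}(\rho),
\]
computed for the extension~$B'/A\gc$.  Since~$k\gc$ is perfect, (b)
and~(c) apply to this extension.  In particular,~$\art(\rho)$ does not
change when~$L$ is enlarged.

\begin{thm}\label{thm-main}
With the notation above:
\begin{enumerate}
\item $\art$ takes non-negative integer values and is additive in direct
  sums.
\item $\art(\rho)$ vanishes exactly when~$\rho$ is unramified.
\item $\art(\rho)\geq\codim V^{G_0}$, with equality exactly when~$\rho$ is
  tame.
\item $\art(\rho)=\arn{B}(\rho)$ whenever~$B/A$ is monogenic.
\item $\art(\rho)$ is the classical Artin conductor whenever~$\rho$
  becomes trivial over a residually separable extension of~$A$.
\end{enumerate}
\end{thm}

\begin{proof}
Let~$G'_i\subset G$ be the ramification groups of~$B'/A\gc$.
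By~\ref{thm-surj}, we have~$G'_0=G_0$.  By~(b), the group~$G'_1$ is
therefore the Sylow $p$-subgroup of~$G_0$, and
\[
\art(\rho)=\codim V^{G_0}+\sum_{i\geq1}\frac{|G'_i|}{|G_0|}\codim V^{G'_i}.
\]
Every term is non-negative, and every term is additive once the same~$L$
is used for both summands.  Together with~(c), this gives~(1).  All terms
vanish exactly when~$G_0$ acts trivially, and those with~$i\geq1$ all
vanish exactly when~$G'_1$ does.  This gives~(2) and~(3).

For~(4), it is enough by~(\ref{eq-integral}) to show that~$i_B=i_{B'}$.
Both functions vanish outside~$G_0=G'_0$, so let~$\sigma\in G_0$.
By~\ref{thm-surj},~$\sigma$ extends to an automorphism of~$LF$ fixing~$F$.
Write~$B=A[x]$.  Then~$\sigma x-x$ divides~$\sigma b-b$ for
every~$b\in C[x]$, and by~\ref{prop-monogenic},
\[
x\in B\subset B'\subset C[x].
\]
Hence~$i_B(\sigma)=v(\sigma x-x)=i_{B'}(\sigma)$.

For~(5), we may take~$L$ to be the fixed field of the kernel of~$\rho$.
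Then~$B$ embeds over~$A$ in the given residually separable extension, and
so~$B/A$ is itself residually separable.  Now apply~(a) and~(4).
\end{proof}

\end{document}
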